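\documentclass[a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{convention}[proposition]{Convention}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\oo}{\mathfrak{o}}
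\newcommand{\ter}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\BO}{BO}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\BSpin}{BSpin}
\DeclareMathOperator{\Pin}{Pin}

\title{A complete criterion for the existence of stably exotic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the fundamental groups $\pi$ and Stiefel--Whitney classes $w_1,w_2$ that are realised by a pair of closed, smooth $4$-manifolds which are stably homeomorphic without being stably diffeomorphic. Kasprowski and Powell did this when the fifth homology of $\pi$ vanishes. Our criterion holds for all finitely presented groups, and asks how far the tangential Stiefel--Whitney classes can be deformed into the wedge $K(\Z/2,1)\vee K(\Z/2,2)$. We evaluate it for all abelian groups and all right-angled Coxeter groups. The new obstruction is already needed for $\pi=\Z/8\times\Z/2$.
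\end{abstract}

\maketitle

\section{Introduction}

Call two closed, smooth $4$-manifolds \emph{stably exotic} if adding the same number of $S^2\times S^2$ summands to each can make them homeomorphic, but can never make them diffeomorphic. By work of Gompf~\cite{Gompf}, the members of such a pair are nonorientable and have spin universal cover. The fake $\RP^4$ of Cappell--Shaneson~\cite{CS} provides an example, and Kreck~\cite{Kreck84} found examples for every finitely presented group and every nontrivial orientation character. Kreck's manifolds have tangential $\Pin^+$ structures. Kasprowski and Powell~\cite{KP} asked which other second Stiefel--Whitney classes can occur. In this article we answer their question for all fundamental groups.

\begin{convention}
A \emph{normal $1$-type} is a triple $(\pi,w_1,w_2)$ with $\pi$ finitely presented, $0\neq w_1\in H^1(\pi;\Z/2)$, and $w_2\in H^2(\pi;\Z/2)$. A manifold $M$ has this normal $1$-type if some $2$-connected map $M\to B\pi$ pulls $w_i$ back to $w_i(\nu_M)$, for $\nu_M$ the stable normal bundle. The corresponding tangential classes are
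\[a:=w_1\quad\text{and}\quad b:=w_2+w_1^2.\]
We write $K_i:=K(\Z/2,i)$ and $X:=K_1\times K_2$, and view $B\pi$ as a space over $X$ using $(a,b)$. A superscript $w$ on a coefficient group indicates twisting by $w_1$. Cohomology has $\Z/2$ coefficients unless others are shown, and
\[\Sq^2_w(z):=\Sq^2z+w_1\Sq^1z+w_2z.\]
\end{convention}

The best previous result is the following. Let $F$ be the homotopy fibre of the cup product map $ab\colon X\to K_3$. Its universal cover is homotopy equivalent to $K_2\times K_2$, with fundamental classes $x_1,x_2$ exchanged by the deck transformation. By \cite[Theorem~B]{KP}, exactly one class $\oo\in H^4(F)$ pulls back to $x_1x_2$ and vanishes on the sections of $F\to K_1$.

\begin{theorem*}[Kasprowski--Powell {\cite[Theorems~A and~B]{KP}}]
If $(\pi,w_1,w_2)$ is the normal $1$-type of a stably exotic pair, then $w_1^3=w_1w_2$, and $f^*\oo\in\Sq^2_w(H^2(\pi))$ for each lift $f\colon B\pi\to F$ of $(a,b)$. These two conditions are sufficient when $H_5(\pi;\Z^w)=0$.
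\end{theorem*}

We have made the twisting in the last hypothesis explicit, since the group used in the proof is the term $E^2_{5,0}$ of the James spectral sequence. The two conditions express the vanishing of a $d_3$ and a $d_4$ differential, and there remains a $d_5$ differential. In \cite[Section~8]{KP} this was shown to be nonzero for the homotopy fibre $G$ of $\oo\colon F\to K_4$, but it was not determined. The same existence question has since appeared in the work of Kasprowski--Orson--Powell--Ray~\cite{KOPR} on fillings of $3$-manifolds.

We show that all three differentials come from one lifting problem.

\begin{definition}
A \emph{separation} of a space $V$ over $X$ is a homotopy from the given map $V\to K_1\times K_2$ to a map with image in $K_1\vee K_2$.
\end{definition}

Informally, a separation makes the supports of $a$ and $b$ disjoint. The homotopy fibre of $K_1\vee K_2\to X$ is $\Sigma\RP^\infty$, whose fourth homotopy group is $\Z/4$. We will see that $\pi_1(X)$ acts on this group by the sign. A separation $\ell$ of the $4$-skeleton of $B\pi$ therefore has an obstruction class
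\[\theta(\ell)\in H^5(\pi;(\Z/4)^w).\]

\begin{thmx}\label{thm:A}
A normal $1$-type $(\pi,w_1,w_2)$ is realised by a stably exotic pair if and only if the $4$-skeleton of $B\pi$ has a separation $\ell$ such that $\theta(\ell)$ evaluates to zero on $H_5(\pi;\Z^w)$.
\end{thmx}

Here are some consequences that need no further computation. The second contains Kreck's case $w_2=w_1^2$.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}[(i)]
\item\label{it:cor-1} Each member of a stably exotic pair is the union of a $\Pin^+$ manifold and an orientable manifold along their common boundary.
\item\label{it:cor-2} Let $\pi=\pi'*_H\pi''$ be an amalgamated free product. If $w_1=0$ on $\pi'$ and $w_2=w_1^2$ on $\pi''$, then the normal $1$-type $(\pi,w_1,w_2)$ is realised by a stably exotic pair.
\item\label{it:cor-3} If $\pi$ is a right-angled Coxeter group, then $(\pi,w_1,w_2)$ is realised by a stably exotic pair if and only if $w_1^3=w_1w_2$.
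\end{enumerate}
\end{corollary}

\subsection{The tertiary obstruction}
Our second result translates Theorem~\ref{thm:A} into ordinary homology and determines the $d_5$ differential. Relative groups of a map are always formed using its mapping cylinder.

\begin{thmx}\label{thm:B}
Let $(\pi,w_1,w_2)$ be a normal $1$-type.
\begin{enumerate}[(i)]
\item\label{it:B-1} The spaces $F$ and $G$ are the Postnikov $2$-type and $3$-type of $K_1\vee K_2$. The resulting map $K_2\to G$ fits into an exact sequence
\[H_5(K_2;\Z)\to H_5(G;\Z^w)\xrightarrow{\ \ter\ }\Z/4\to0,\]
which determines $\ter$ up to sign.
\item\label{it:B-2} Stably exotic pairs with normal $1$-type $(\pi,w_1,w_2)$ exist if and only if $(a,b)$ has a lift $g\colon B\pi\to G$ for which $\ter\circ g_*\colon H_5(\pi;\Z^w)\to\Z/4$ is zero.
\item\label{it:B-3} For every lift $g\colon B\pi\to G$, the differential $d_5\colon E^5_{5,0}\to E^5_{0,4}\cong\Z/2\leq\Z/4$ of the James spectral sequence is the restriction of $\ter\circ g_*$.
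\item\label{it:B-4} Stably exotic pairs with normal $1$-type $(\pi,w_1,w_2)$ exist if and only if there are a lift $f\colon B\pi\to F$ of $(a,b)$, and a preimage $u\in H^4(F,B\pi\sqcup K_2)$ of $\oo$, such that $\Sq^2_w(u)$ evaluates to zero on $H_6(F,B\pi\sqcup K_2;\Z^w)$.
\end{enumerate}
\end{thmx}

\begin{remark}
We show in Lemma~\ref{lem:norm} that the lifts $f$ come from the classes $x\in H^2(\ker w_1)$ with transfer $b$, and that $f^*\oo$ is the Evens norm of $x$. For each such $x$, the condition in \eqref{it:B-4} is a system of linear equations over $\Z/2$ in $u$. The same lemma shows that a lift to $G$ exists exactly when the two conditions of Kasprowski--Powell hold, so \eqref{it:B-2} contains their theorem.
\end{remark}

\subsection{Abelian fundamental groups}
For abelian groups the answer can be read off directly from $w_1$ and $w_2$. We say that a class in $H^1(\pi)$ \emph{lifts to $\Z/2^k$} if it is the reduction of a homomorphism $\pi\to\Z/2^k$.

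\begin{thmx}\label{thm:C}
A normal $1$-type $(\pi,w_1,w_2)$ with $\pi$ abelian is realised by a stably exotic pair if and only if at least one of the following holds:
\begin{enumerate}[(i)]
\item\label{it:C-1} $w_2=w_1^2$;
\item\label{it:C-2} $w_1$ lifts to $\Z/16$, and $w_2=w_1t$ for some $t\in H^1(\pi)$;
\item\label{it:C-3} $w_1$ lifts to $\Z/8$, and $w_2=w_1t$ for some $t\in H^1(\pi)$ that lifts to $\Z/4$.
\end{enumerate}
\end{thmx}

By a transfer argument, this also settles all finite groups with abelian Sylow $2$-subgroup; see Remark~\ref{rem:transfer}. Cyclic groups were treated in \cite{KP}, and groups with Sylow $2$-subgroup $\Z/2$ by Debray~\cite{Debray}.

\begin{remark}
Let $\pi=\Z/2^k\times\Z/2$, let $a$ and $t$ generate $H^1$ of the first and second factor, and take $w_1=a$ and $w_2=at$. Stable exotica are ruled out by $d_3$ when $k=1$, by $d_4$ when $k=2$, and by $d_5$ when $k=3$. They exist when $k\geq4$. So the two conditions of Kasprowski--Powell are insufficient already for a group of order $16$.
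\end{remark}

Here is the idea of the proof of Theorem~\ref{thm:A}. As in \cite{Kreck84,KP}, one has to decide whether the $K3$ surface is null-bordant over the normal $1$-type. Bordism over $K_1$ is $\Pin^+$ bordism, and bordism over $K_2$ is oriented bordism. Both detect $K3$, and the two invariants combine to a $\Z/32$-valued invariant $\mu$ over $K_1\vee K_2$. We show that $\mu$ puts the low-dimensional homotopy groups of $\Sigma\RP^\infty$ in duality with the spin bordism groups. This allows us to turn any bordism invariant that detects $K3$ into a separation, one skeleton at a time.

\subsection*{Organisation of the paper}
Section~\ref{sec:bordism} collects what we need about bordism. In Section~\ref{sec:wedge} we construct $\mu$ and establish the duality. Theorem~\ref{thm:A} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:A}, Theorem~\ref{thm:B} in Section~\ref{sec:B}, and Theorem~\ref{thm:C} in Section~\ref{sec:C}.

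\section{Bordism and stable exotica}\label{sec:bordism}

All spaces have the homotopy type of CW complexes. Fix a fibration $\BO\to X$ representing $(w_1,w_2+w_1^2)$. Its fibre is $\BSpin$. Given a space $V$ with a map $(a,b)\colon V\to X$, put $w_1:=a$ and $w_2:=b+a^2$, let $\xi_V\colon V\times_X\BO\to\BO$ be the projection, and write
\[\Omega_n(V):=\Omega_n(\xi_V)\]
for the bordism group of closed $n$-manifolds with a lift of the stable normal bundle along $\xi_V$. Together with the relative groups, these form a homology theory for spaces over $X$. We use the following standard facts.

A null-homotopy of $V\to X$ identifies $\Omega_*(V)$ with $\Omega_*^{\Spin}(V)$, naturally for spaces mapping to $V$. For $q=0,\dots,4$ the groups $\Omega_q^{\Spin}$ are $\Z,\Z/2,\Z/2,0,\Z$. The nonzero ones are generated by a point, the nonbounding circle $\eta$, the torus $\eta^2$, and $K3$, which has signature $\pm16$. Transport around a loop on which $a$ is nontrivial acts on these groups by $-1$. For a CW complex $V$, excision gives
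\[\Omega_{n+q}(V^{(n)},V^{(n-1)})\cong C_n(V;\Omega_q^{\Spin}),\]
the cellular chains with these twisted coefficients. The spectral sequence of the skeletal filtration is the James spectral sequence; see \cite{Teichner} and \cite[Appendix~B]{GTV}.

If $V$ is connected and $a\neq0$, then $K3$ defines an element $[K3]\in\Omega_4(V)$ of order at most two. The next statement rests on Kreck's modified surgery \cite{Kreck84,Kreck99}, and is our only input from $4$-manifold classification.

\begin{proposition}[{\cite[Proposition~4.1]{KP}}]\label{prop:K3}
A normal $1$-type $(\pi,w_1,w_2)$ is realised by a stably exotic pair if and only if $[K3]\neq0\in\Omega_4(B\pi)$.
\end{proposition}

\begin{remark}\label{rem:pullback}
If a map $V'\to V$ preserves the classes $a$ and $b$, and $[K3]\neq0$ in $\Omega_4(V)$, then $[K3]\neq0$ in $\Omega_4(V')$ by naturality.
\end{remark}

Let $\Sq_2^w\colon H_p(-;\Z^w)\to H_{p-2}(-;\Z/2)$ denote reduction modulo two followed by the dual of $\Sq^2_w$. The differential $d_2\colon E^2_{5,0}\to E^2_{3,1}$ equals $\Sq_2^w$, by \cite{Teichner} and \cite[Proposition~3.9]{KP}. We also need a relative statement one degree higher.

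\begin{lemma}\label{lem:whitehead}
For a $3$-connected pair $(V,V')$ of connected spaces over $X$, there is an exact sequence
\[\Omega_6(V,V')\to H_6(V,V';\Z^w)\xrightarrow{\Sq_2^w}H_4(V,V';\Z/2)\xrightarrow{\ \eta\ }\Omega_5(V,V').\]
The last map sends the class of a map $(D^4,S^3)\to(V,V')$ to $[D^4\times\eta]$.
\end{lemma}

\begin{proof}
Let $T$ be the cofibre of the map of Thom spectra $M\xi_{V'}\to M\xi_V$, so that $\pi_*(T)=\Omega_*(V,V')$. Since $\BSpin$ and the pair are $3$-connected, the Thom isomorphism and the relative Serre spectral sequence give $H_i(T;\Z)\cong H_i(V,V';\Z^w)$ for $i\leq7$, and likewise modulo two. These groups vanish for $i\leq3$. Consider the Atiyah--Hirzebruch spectral sequence $H_p(T;\pi_q^{\mathrm{st}})\Rightarrow\pi_{p+q}(T)$. The only possible differential leaving position $(6,0)$ or meeting position $(4,1)$ is the $d_2$ between them, which is reduction followed by the dual of $\Sq^2$. Finally, $\Sq^2(Uz)=U\Sq^2_w(z)$ for the Thom class $U$.
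\end{proof}

\section{Bordism over the wedge}\label{sec:wedge}

Let $W\to X$ be the mapping path fibration of the inclusion $K_1\vee K_2\to X$, and let $\Phi$ be its fibre. Thus $W$ contains $K_1\vee K_2$ as a deformation retract, and a separation of $V$ is a lift $V\to W$.

The next lemma is known; see \cite{Ganea} for the fibre and \cite{MW} for its homotopy groups. We include a proof because the cyclicity of $\pi_4(\Phi)$ is essential for us.

\begin{lemma}\label{lem:fibre}
The space $\Phi\simeq\Sigma K_1$ is simply connected, with $\pi_2(\Phi)\cong\pi_3(\Phi)\cong\Z/2$ and $\pi_4(\Phi)\cong\Z/4$.
\end{lemma}

\begin{proof}
The homotopy fibre of the inclusion of a wedge in a product is the join of the loop spaces. Hence $\Phi\simeq S^0*K_1=\Sigma K_1$, which gives $\pi_1$ and $\pi_2$. Put $Z:=\Sigma K_1\wedge K_1$. The Hopf construction gives a fibration sequence $Z\to\Sigma K_1\to K_2$, so $\pi_n(\Phi)\cong\pi_n(Z)$ for $n\geq3$. The space $Z$ is $2$-connected, with $H_3(Z;\Z)\cong H_4(Z;\Z)\cong\Z/2$. This gives $\pi_3$. In Whitehead's exact sequence
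\[H_5(Z;\Z)\to H_3(Z;\Z/2)\to\pi_4(Z)\to H_4(Z;\Z)\to0,\]
the first map is reduction followed by the dual of $\Sq^2$. It vanishes, because the generator $t_1t_2$ of $H^2(K_1\wedge K_1)$ satisfies $\Sq^2(t_1t_2)=\Sq^1(t_1t_2^2)$. So $\pi_4(Z)$ has order four.

The subcomplex $Z':=\Sigma\RP^2\wedge\RP^2$ consists of the $4$-skeleton of $Z$ and one $5$-cell. This $4$-skeleton is homotopy equivalent to $(S^3\cup_2e^4)\vee S^4$, and has $\pi_4\cong\Z/2\oplus\Z$. The $5$-cell is attached by $(1,\pm2)$, because $\Sq^2$ is nonzero on $H^3(Z')$ and $H_4(Z';\Z)\cong\Z/2$. Thus $\pi_4(Z')\cong\Z/4$, and this group surjects onto $\pi_4(Z)$.
\end{proof}

\begin{lemma}\label{lem:mu}
There is a homomorphism $\mu\colon\Omega_4(W)\to\Q/\Z$ with $\mu([K3])=\frac12$.
\end{lemma}

\begin{proof}
For the two factors of $X$, the group $\Omega_4(K_1)$ is the tangential bordism group $\Omega_4^{\Pin^+}$, and $\Omega_4(K_2)=\Omega_4^{\SO}$. Since $\Omega_3^{\Spin}=0$, the Mayer--Vietoris sequence reads
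\[\Omega_4^{\Spin}\to\Omega_4^{\Pin^+}\oplus\Omega_4^{\SO}\to\Omega_4(W)\to0.\]
There is an isomorphism $\beta\colon\Omega_4^{\Pin^+}\to\Z/16$, and $\beta(K3)=8$ \cite[Theorem~5.2 and Lemma~5.3]{KT}. Writing $\sigma$ for the signature, set
\[\mu(P,Q):=\frac{\beta(P)}{16}+\frac{\sigma(Q)}{32}.\]
Both summands take the value $\frac12$ on $K3$, so $\mu$ descends to $\Omega_4(W)$.
\end{proof}

As $\Phi$ lies over a point of $X$, its inclusion induces a map $\Omega_4^{\Spin}(\Phi)\to\Omega_4(W)$.

\begin{definition}\label{def:pairing}
For $2\leq n\leq4$, define a bilinear pairing $\pi_n(\Phi)\times\Omega_{4-n}^{\Spin}\to\Q/\Z$ by
\[\langle\alpha,N\rangle:=\mu\big[S^n\times N\to S^n\xrightarrow{\alpha}\Phi\big].\]
\end{definition}

The same formula defines a pairing over each point of $X$. These pairings are invariant under transport along paths in $X$, since transport produces a bordism over $W$.

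The proof of the next lemma compares two copies of $\Omega_4^{\SO}$ that are exchanged by an orientation-reversing loop. This idea is taken from \cite[Section~6]{KP}.

\begin{lemma}\label{lem:key}
The generator $\alpha_2$ of $\pi_2(\Phi)$ satisfies $\langle\alpha_2,\eta^2\rangle=\frac12$.
\end{lemma}

\begin{proof}
Let $S:=S_0\cup[0,1]\cup S_1$ consist of two $2$-spheres joined by an arc. Map $S$ to $K_1\vee K_2$, using the same essential map $S^2\to K_2$ on both spheres and the essential loop in $K_1$ on the arc. This makes $S$ a space over $X$.

Let $E=\CP^2\#9\overline{\CP}{}^2\to S^2$ be an elliptic fibration. Its fibre is dual to $w_2(E)$, so $E$ defines a bordism class over $S^2\to K_2$. Let $E_i\in\Omega_4(S)$ be the copy of this class over $S_i$, and put $z:=E_0-E_1$. By construction $z$ maps to zero in $\Omega_4(W)$.

A trivialisation of $\Z^w$ over the simply connected space $S$ orients all manifolds over $S$, and so defines a signature $\sigma\colon\Omega_4(S)\to\Z$. Since the arc reverses orientation, $\sigma(E_0)=-\sigma(E_1)=\pm8$. Hence $\sigma(z)=\pm16$. In the exact sequence
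\[\Omega_4^{\Spin}\to\Omega_4(S)\to\Omega_4(S,[0,1])\cong\Omega_2^{\Spin}\oplus\Omega_2^{\Spin},\]
the image of $z$ has the form $(N,N)$ for some $N\in\Omega_2^{\Spin}$.

Let $\gamma\colon S^2\to S$ have degree one on both spheres. The composite $S^2\to X$ is null-homotopic, as $\pi_2(X)\cong\Z/2$. A null-homotopy defines a class $\gamma_*[S^2\times N]\in\Omega_4(S)$, and lifts to a homotopy from $S^2\to S\to W$ to a map $\alpha\colon S^2\to\Phi$. The class $\gamma_*[S^2\times N]$ has signature zero and also maps to $(N,N)$. Therefore
\[z=\gamma_*[S^2\times N]\pm[K3].\]
Mapping to $W$ and applying $\mu$ gives $0=\langle\alpha,N\rangle+\frac12$. In particular $\alpha$ and $N$ are nonzero, so $\alpha=\alpha_2$ and $N=\eta^2$.
\end{proof}

\begin{proposition}\label{prop:duality}
The adjoint $\pi_n(\Phi)\to\Hom(\Omega_{4-n}^{\Spin},\Q/\Z)$ of the pairing is bijective for $n=2,3$ and injective for $n=4$. The generator of $\pi_1(X)$ acts on $\pi_4(\Phi)$ by $-1$.
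\end{proposition}

\begin{proof}
For $n=2,3$, let $\alpha_{n+1}\in\pi_{n+1}(\Phi)$ be the composite of $\alpha_n$ with the Hopf map $S^3\to S^2$ or its suspension. These maps represent $[S^n\times\eta]$ in $\Omega_{n+1}^{\Spin}(S^n)$. So by Lemma~\ref{lem:key},
\[\langle\alpha_4,\mathrm{pt}\rangle=\langle\alpha_3,\eta\rangle=\langle\alpha_2,\eta^2\rangle=\tfrac12.\]
This proves the cases $n=2,3$, where both groups have order two. Next, $\alpha_4$ is nonzero, and $2\alpha_4=0$ because $\pi_4(S^3)\cong\Z/2$. Thus $\alpha_4$ lies in every nontrivial subgroup of $\pi_4(\Phi)\cong\Z/4$. It is not in the kernel of the adjoint, so that kernel is trivial. The last assertion follows from injectivity and invariance under transport, since the generator acts on $\Omega_0^{\Spin}$ by $-1$.
\end{proof}

From now on we identify $\pi_4(\Phi)$ with $\Z/4=\frac14\Z/\Z\leq\Q/\Z$ using $\langle-,\mathrm{pt}\rangle$.

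\section{Separations and the \texorpdfstring{$K3$}{K3} surface}\label{sec:A}

Let $V$ be a CW complex over $X$. Since $\Phi$ is simply connected, the usual obstruction theory applies to separations. A separation $\ell$ of $V^{(n)}$ has an obstruction cocycle $c_\ell\in C^{n+1}(V;\pi_n(\Phi))$, which vanishes exactly when $\ell$ extends over $V^{(n+1)}$. For $n=4$ its cohomology class is $\theta(\ell)$. We write
\[\mu_\ell:=\mu\circ\ell_*\colon\Omega_4(V^{(n)})\to\Q/\Z,\]
and use Definition~\ref{def:pairing} to pair $\pi_n(\Phi)$-valued cochains with $\Omega_{4-n}^{\Spin}$-valued chains.

\begin{lemma}\label{lem:obstruction}
Let $\ell$ be a separation of $V^{(n)}$, where $2\leq n\leq4$.
\begin{enumerate}[(i)]
\item\label{it:obs-1} For $z\in C_{n+1}(V;\Omega_{4-n}^{\Spin})\cong\Omega_5(V^{(n+1)},V^{(n)})$, with boundary $\partial z\in\Omega_4(V^{(n)})$, we have $\mu_\ell(\partial z)=\langle c_\ell,z\rangle$.
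\item\label{it:obs-2} Suppose that $n\leq3$, and that $\ell'$ is a separation of $V^{(n)}$ that agrees with $\ell$ on $V^{(n-1)}$, with difference cochain $d\in C^n(V;\pi_n(\Phi))$. If $M\in\Omega_4(V^{(n)})$ has image $\overline{M}\in C_n(V;\Omega_{4-n}^{\Spin})$, then $\mu_{\ell'}(M)-\mu_\ell(M)=\langle d,\overline{M}\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{it:obs-1}, by linearity we may take $z=[D^{n+1}\times N]$, where $D^{n+1}\to V$ is the characteristic map of a cell $e$. Then $\ell_*\partial z$ is represented by $S^n\times N\to S^n\to V^{(n)}\to W$. Lifting a contraction of the disc deforms $S^n\to W$ into a fibre, and the result is by definition $c_\ell(e)$. The deformation gives a bordism over $W$, so $\mu_\ell(\partial z)=\langle c_\ell(e),N\rangle$.

For \eqref{it:obs-2}, the separations $\ell$ and $\ell'$ define a separation of the $n$-skeleton of $V^{(n)}\times[0,1]$, whose obstruction cocycle takes the value $d(e)$ on $e\times[0,1]$. Apply \eqref{it:obs-1} to $z=M\times[0,1]$. There are no signs to consider, as the coefficient groups have order two.
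\end{proof}

\begin{theorem}\label{thm:general}
Let $V$ be a connected CW complex over $X$ with $a\neq0$. Then $[K3]\neq0\in\Omega_4(V)$ if and only if $V^{(4)}$ has a separation $\ell$ such that $\theta(\ell)$ evaluates to zero on $H_5(V;\Z^w)$.
\end{theorem}

\begin{proof}
The cellular boundary map is the composite
\[C_5(V;\Z^w)\xrightarrow{\partial}\Omega_4(V^{(4)})\to\Omega_4(V^{(4)},V^{(3)})\cong C_4(V;\Z^w).\]
So a $5$-chain $z$ is a cycle if and only if $\partial z$ comes from $\Omega_4(V^{(3)})$.

Suppose that $[K3]=0$ in $\Omega_4(V)\cong\Omega_4(V^{(5)})$. Then $[K3]=\partial z$ in $\Omega_4(V^{(4)})$ for some $5$-chain $z$, which must be a cycle. By Lemma~\ref{lem:obstruction}~\eqref{it:obs-1}, every separation $\ell$ of $V^{(4)}$ satisfies $\langle c_\ell,z\rangle=\mu_\ell([K3])=\frac12$. Hence no separation has the stated property.

Now suppose that $[K3]\neq0$. As $\Q/\Z$ is injective, there is a homomorphism $\chi\colon\Omega_4(V)\to\Q/\Z$ with $\chi([K3])=\frac12$. Let $\chi_n$ be its pullback to $\Omega_4(V^{(n)})$. Call a separation $\ell$ of $V^{(n)}$ \emph{adapted} if $\mu_\ell=\chi_n$. The $1$-skeleton has a separation because $\Phi$ is connected. It is adapted, since $\Omega_3^{\Spin}=0$ implies that $[K3]$ generates $\Omega_4(V^{(1)})$.

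\begin{claim}
For $1\leq n\leq3$, an adapted separation $\ell$ of $V^{(n)}$ extends over $V^{(n+1)}$. For $n\leq2$, it has an adapted extension.
\end{claim}

If $n=1$, an extension exists because $\pi_1(\Phi)=0$. If $n=2,3$, then for every $z\in C_{n+1}(V;\Omega_{4-n}^{\Spin})$ we have
\[\langle c_\ell,z\rangle=\mu_\ell(\partial z)=\chi_n(\partial z)=0,\]
since $\partial z$ vanishes in $\Omega_4(V)$. Proposition~\ref{prop:duality} gives $c_\ell=0$, so again there is an extension $\ell'$.

Let $n\leq2$. The homomorphism $\chi_{n+1}-\mu_{\ell'}$ vanishes on the image of $\Omega_4(V^{(n)})$, so it factors through a subgroup of $C_{n+1}(V;\Omega_{3-n}^{\Spin})$. Extend it to this whole chain group. By Proposition~\ref{prop:duality}, the extension is $\langle d,-\rangle$ for some $d\in C^{n+1}(V;\pi_{n+1}(\Phi))$. Altering $\ell'$ on the $(n+1)$-cells by $d$ yields an adapted extension, by Lemma~\ref{lem:obstruction}~\eqref{it:obs-2}. This proves the claim.

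We obtain a separation $\ell$ of $V^{(4)}$ whose restriction to $V^{(3)}$ is adapted. For a $5$-cycle $z$, the class $\partial z$ comes from $\Omega_4(V^{(3)})$. Therefore $\langle c_\ell,z\rangle=\mu_\ell(\partial z)=\chi_4(\partial z)=0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Combine Proposition~\ref{prop:K3} with Theorem~\ref{thm:general} for $V=B\pi$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $M$ belong to a stably exotic pair. The map $M\to B\pi$ can be deformed into the $4$-skeleton, which has a separation by Theorem~\ref{thm:A}. So $(w_1(TM),w_2(TM))$ factors up to homotopy through $K_1\cup[0,1]\cup K_2\simeq K_1\vee K_2$. Cut $M$ along the transverse preimage of the midpoint of the interval. Then $w_2(TM)$ vanishes on one side and $w_1(TM)$ on the other. This proves \eqref{it:cor-1}.

Next suppose that $B\pi$ is a union of subcomplexes $V'$ and $V''$ with $a|_{V'}=0$ and $b|_{V''}=0$. By the homotopy extension property, we can deform $a$ to be constant on $V'$ and $b$ to be constant on $V''$. This is a separation of all of $B\pi$, so Theorem~\ref{thm:A} provides a stably exotic pair. For \eqref{it:cor-2}, take $V'=B\pi'$ and $V''=B\pi''$.

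In \eqref{it:cor-3} the condition says that $ab=0$. It is necessary because $ab$ vanishes on $K_1\vee K_2$. For the converse, recall that $B\pi$ is the union of the subcomplexes $(\RP^\infty)^\Delta$ of a product of copies of $\RP^\infty$, where $\Delta$ runs over the sets of pairwise commuting standard generators \cite{Davis}. Each $H^*((\RP^\infty)^\Delta)$ is an integral domain, so $a$ or $b$ restricts to zero in it. Let $V'$ be the union of those subcomplexes on which $a$ vanishes, and $V''$ the union of those on which $b$ vanishes. All cellular differentials are zero modulo two, so $a|_{V'}=0$ and $b|_{V''}=0$. The previous paragraph now applies.
\end{proof}

\section{The Postnikov tower of the wedge and the \texorpdfstring{$d_5$}{d5} differential}\label{sec:B}

We begin by relating the wedge to $F$, $\oo$ and $G$. For a space $V$ over $X$, let $p\colon\wh V\to V$ be the double cover classified by $a$. Write $x\mapsto\bar x$ for the action of the deck transformation on $H^*(\wh V)$, and $\tr$ for the transfer. The Evens norm $\Nm\colon H^n(\wh V)\to H^{2n}(V)$ is natural and multiplicative, and for $x,x'\in H^n(\wh V)$ and $z\in H^n(V)$ it satisfies
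\begin{equation}\label{eq:norm}
p^*\Nm(x)=x\bar x,\qquad \Nm(x+x')=\Nm(x)+\Nm(x')+\tr(x\bar x'),\qquad \Nm(p^*z)=\sum_ia^{n-i}\Sq^iz.
\end{equation}
See \cite[Chapter~6]{Evens}. The norm is the pullback of Steenrod's external square, and the last formula is his definition of the operations $\Sq^i$.

\begin{lemma}\label{lem:tower}
The map $W\to X$ factors as $W\to G\to F\to X$, exhibiting $G$ and $F$ as the Postnikov $3$-type and $2$-type of $W$. Moreover $F\simeq S^\infty\times_{\Z/2}(K_2\times K_2)$, with $b=\tr(x_1)$ and $\oo=\Nm(x_1)$.
\end{lemma}

\begin{proof}
Let $F':=S^\infty\times_{\Z/2}(K_2\times K_2)$, where $\Z/2$ exchanges the factors; compare \cite[Corollary~6.3]{KP}. Map $F'$ to $X$ using the class $a$ of the evident double cover and $b:=\tr(x_1)$. The subspace $S^\infty\times_{\Z/2}(K_2\vee K_2)$ is homotopy equivalent to $K_1\vee K_2$, and $a$ and $b$ restrict to the fundamental classes of the two summands. Its inclusion is $3$-connected, so $F'$ is the Postnikov $2$-type of $W$.

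The map $F'\to X$ has homotopy fibre $K_2$. Since $\Z/2$ has no nontrivial automorphisms it is a principal fibration, and its $k$-invariant generates the kernel of $H^3(X)\to H^3(F')$. This kernel contains $ab$, because $a\tr(x_1)=\tr(p^*a\cdot x_1)=0$. Hence $F'\simeq F$ over $X$.

The class $\Nm(x_1)$ pulls back to $x_1x_2$ on the double cover, and to $\Nm(0)=0$ along any section $K_1\to F$. So it equals $\oo$. It vanishes on both wedge summands of $W$, and hence on $W$. Let $G'$ be the Postnikov $3$-type of $W$. By Lemma~\ref{lem:fibre}, $G'\to F$ has homotopy fibre $K_3$, and its $k$-invariant generates the kernel of $H^4(F)\to H^4(G')$. Since $H^4(G')\to H^4(W)$ is injective, this kernel contains $\oo\neq0$. Thus $G'\simeq G$ over $F$.
\end{proof}

We take all maps in this tower to be fibrations.

\begin{lemma}\label{lem:norm}
Let $V$ be a space over $X$. The classes $f^*\oo$, for lifts $f\colon V\to F$, are exactly the classes $\Nm(x)$ for $x\in H^2(\wh V)$ with $\tr(x)=b$. If $ab=0$, they form a single coset of $\Sq^2_w(H^2(V))$.
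\end{lemma}

\begin{proof}
A lift $f$ determines such a class $x$ by pulling back $x_1$. Conversely, $(x,\bar x)$ defines an equivariant map $\wh V\to S^\infty\times K_2\times K_2$, whose quotient is homotopic to a lift when $\tr(x)=b$. In both cases $f^*\oo=\Nm(x)$ by naturality. A lift exists when $ab=0$. By the Gysin sequence $\ker(\tr)=\im p^*$, and by \eqref{eq:norm},
\[\Nm(x+p^*z)=\Nm(x)+\Sq^2z+a\Sq^1z+a^2z+bz=\Nm(x)+\Sq^2_w(z).\qedhere\]
\end{proof}

The pair $(G,W)$ is $4$-connected, and $\pi_5(G,W)\cong\pi_4(W)\cong\pi_4(\Phi)$ carries the sign action of $\pi_1(W)$ by Proposition~\ref{prop:duality}. The relative Hurewicz theorem therefore gives
\begin{equation}\label{eq:hurewicz}
\Omega_5(G,W)\cong H_5(G,W;\Z^w)\cong\pi_4(\Phi)\otimes_{\Z[\Z/2]}\Z^w\cong\Z/4.
\end{equation}
By our identification of $\pi_4(\Phi)$ with $\Z/4$, the composite is the boundary map to $\Omega_4(W)$ followed by $\mu$.

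\begin{definition}
Let $\ter$ be the composite $H_5(G;\Z^w)\to H_5(G,W;\Z^w)\cong\Z/4$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:B}~\eqref{it:B-1}--\eqref{it:B-3}]
The first statement of \eqref{it:B-1} is Lemma~\ref{lem:tower}. The kernel of $\ter$ is the image of
\[H_5(W;\Z^w)\cong H_5(K_1;\Z^w)\oplus H_5(K_2;\Z)=H_5(K_2;\Z).\]
The image of $H_5(G,W;\Z^w)\to H_4(W;\Z^w)$ comes from spherical classes in the universal cover $\wt W\simeq K_2\vee K_2$. Such classes vanish, as one sees by projecting to each copy of $K_2$. So $\ter$ is surjective, proving \eqref{it:B-1}.

Let $V=B\pi$. Every lift $g\colon V\to G$ lifts further to a separation $\ell$ of $V^{(4)}$, because $W\to G$ is $4$-connected. Conversely, given a separation $\ell$ of $V^{(4)}$, the composite $V^{(4)}\to G$ extends to a lift $g\colon V\to G$, because the fibre of $G\to X$ has no homotopy above degree three. In either case, the map of pairs $(V^{(5)},V^{(4)})\to(G,W)$ sends a $5$-cell $e$ to $c_\ell(e)\in\pi_4(\Phi)\cong\pi_5(G,W)$. Hence
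\begin{equation}\label{eq:theta-t}
\langle\theta(\ell),z\rangle=\ter(g_*z)\quad\text{for all }z\in H_5(V;\Z^w),
\end{equation}
and \eqref{it:B-2} follows from Theorem~\ref{thm:A}.

For \eqref{it:B-3}, the group $E^5_{0,4}$ is the subgroup of $\Omega_4(V^{(4)})$ generated by $[K3]$, and $\mu_\ell$ maps it isomorphically to $\frac12\Z/\Z$. An element of $E^5_{5,0}$ is represented by a cycle $z$ with $\partial z$ in this subgroup, and $d_5[z]=\partial z$. By Lemma~\ref{lem:obstruction}~\eqref{it:obs-1} and \eqref{eq:theta-t}, we have $\mu_\ell(\partial z)=\ter(g_*[z])$.
\end{proof}

To prove the last part of Theorem~\ref{thm:B}, we express $\ter$ in terms of a Steenrod square. We write $\langle-,-\rangle_2\in\Z/2$ for the Kronecker pairing modulo two.

\begin{lemma}\label{lem:steenrod}
Let $u_0$ be the generator of $H^4(F,G)\cong\Z/2$.
\begin{enumerate}[(i)]
\item\label{it:st-1} The map $\ter$ vanishes on the image of $\Omega_5(G)\to H_5(G;\Z^w)$.
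\item\label{it:st-2} For all $y\in H_6(F,G;\Z^w)$ we have $\ter(\partial y)=\frac12\langle\Sq^2_w(u_0),y\rangle_2$.
\item\label{it:st-3} There is a class $y_0\in H_6(F,G;\Z^w)$ with $\ter(\partial y_0)=\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism \eqref{eq:hurewicz} factors through $\Omega_5(G,W)\to\Omega_4(W)$, which vanishes on the image of $\Omega_5(G)$. This proves \eqref{it:st-1}.

The pairs $(F,W)$ and $(F,G)$ are $3$-connected, so Lemma~\ref{lem:whitehead} applies to them. For both pairs, $H_4(-;\Z/2)\cong\Z/2$ is generated by a disc with boundary the generator $\alpha_3$ of $\pi_3(\Phi)$. For $(F,W)$, the boundary of $[D^4\times\eta]$ has $\mu$-invariant $\langle\alpha_3,\eta\rangle=\frac12$. So the map $\eta$ in Lemma~\ref{lem:whitehead} is injective, and $\Sq_2^w$ vanishes on $H_6(F,W;\Z^w)$.

If $\ter(\partial y)=0$, then $y$ comes from $H_6(F,W;\Z^w)$ by the exact sequence of the triple $(F,G,W)$, and so $\Sq_2^w(y)=0$. Conversely, if $\Sq_2^w(y)=0$, then $y$ comes from $\Omega_6(F,G)$. Then $\partial y$ comes from $\Omega_5(G)$, and $\ter(\partial y)=0$ by \eqref{it:st-1}. The two homomorphisms in \eqref{it:st-2} thus have the same kernel, which has index at most two. Hence they agree.

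For $(F,G)$, the class $[D^4\times\eta]$ is also represented by the composite of the disc with the essential map $(D^5,S^4)\to(D^4,S^3)$. It vanishes because $\pi_5(F,G)=0$. So $\Sq_2^w$ is nonzero on $H_6(F,G;\Z^w)$, and \eqref{it:st-3} follows from \eqref{it:st-2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~\eqref{it:B-4}]
Fix a lift $f\colon B\pi\to F$ and put $V_+:=B\pi\sqcup K_2$. A preimage of $\oo$ in $H^4(F,V_+)$ is given by a null-homotopy of $\oo|_{V_+}$. So these preimages are exactly the pullbacks $u_g$ of $u_0$, for lifts $g\colon V_+\to G$ of $V_+\to F$. By Lemma~\ref{lem:steenrod}~\eqref{it:st-2} and naturality, $\Sq^2_w(u_g)$ evaluates to zero on $H_6(F,V_+;\Z^w)$ if and only if $\ter\circ g_*$ vanishes on
\[R:=\ker\big(H_5(V_+;\Z^w)\to H_5(F;\Z^w)\big).\]
In view of Theorem~\ref{thm:B}~\eqref{it:B-2}, it suffices to show that this happens if and only if $\ter\circ g_*$ vanishes on $H_5(\pi;\Z^w)$.

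The group $H_5(K_2;\Z)\cong\Z/2$ is generated by the Wu manifold $\SU(3)/\SO(3)$, mapped to $K_2$ by its second Stiefel--Whitney class, since $w_2\Sq^1w_2\neq0$ on this manifold. The generator thus comes from $\Omega_5(K_2)=\Omega_5^{\SO}$. By Lemma~\ref{lem:steenrod}~\eqref{it:st-1}, $\ter\circ g_*$ vanishes on $H_5(K_2;\Z)$ for every $g$. So if it vanishes on $H_5(\pi;\Z^w)$, then it vanishes on $R$.

If it does not vanish on $H_5(\pi;\Z^w)$, choose $z\in H_5(\pi;\Z^w)$ with $\ter(g_*z)=\frac12$. With $y_0$ as in Lemma~\ref{lem:steenrod}~\eqref{it:st-3}, the class $g_*z-\partial y_0$ lies in $\ker\ter$. By Theorem~\ref{thm:B}~\eqref{it:B-1}, it is the image of some $z'\in H_5(K_2;\Z)$ under $K_2\to W\to G$. Since $\partial y_0$ dies in $F$, we have $z-z'\in R$. But $\ter(g_*(z-z'))=\frac12$, so $\ter\circ g_*$ does not vanish on $R$.
\end{proof}

\section{Abelian fundamental groups}\label{sec:C}

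Let $m\geq4$ and $n\geq2$ be powers of two or $\infty$, with the convention that $\Z/\infty=\Z$. Put
\[L:=B\Z/m,\qquad L':=B\Z/n,\qquad V:=L\times L'.\]
Let $a\in H^1(L)$ and $t\in H^1(L')$ be the generators, and view $V$ as a space over $X$ using $a$ and $b:=at$. Since $a^2=0$, we have $w_2=at$ and $ab=0$. Theorem~\ref{thm:C} reduces to the following case.

\begin{proposition}\label{prop:two-factors}
We have $[K3]\neq0\in\Omega_4(V)$ if and only if either $m\geq16$, or $m=8$ and $n\geq4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:C} assuming Proposition~\ref{prop:two-factors}]
In cases \eqref{it:C-1}, \eqref{it:C-2} and \eqref{it:C-3}, the classes $a$ and $b$ are pulled back from $K_1\subseteq W$, from $B(\Z/16\times\Z/2)$, and from $B(\Z/8\times\Z/4)$ respectively. So $[K3]\neq0$ by Remark~\ref{rem:pullback}, and Proposition~\ref{prop:K3} gives a stably exotic pair.

Conversely, suppose that a stably exotic pair exists and that $b\neq0$. Then $ab=0$ by Theorem~\ref{thm:A}. Write $\pi$ as a sum of cyclic groups of prime power or infinite order. Among the generators on which $a$ is nonzero, choose one of least order $m$ and add it to the others. This gives a splitting $\pi\cong\Z/m\times\pi'$ with $a|_{\pi'}=0$. If $m=2$, multiplication by $a$ is injective, contradicting $b\neq0$. So $m\geq4$, and by the K\"unneth theorem $ab=0$ forces $b=at$ for some nonzero $t\in H^1(\pi')$. In the same way, $\pi'$ has a summand $\Z/n$ on which $t$ is nonzero. By Remark~\ref{rem:pullback}, $[K3]$ is nonzero over the subgroup $\Z/m\times\Z/n$, and we may arrange as above that $t$ vanishes on a complement of $\Z/n$. Proposition~\ref{prop:two-factors} now shows that \eqref{it:C-2} or \eqref{it:C-3} holds.
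\end{proof}

We first compute the secondary obstruction. For $m$ finite, let $y\in H^2(L)$ and $y'\in H^2(L')$ be the generators, with $y':=0$ if $n=\infty$. Then $\Sq^1y=\Sq^1y'=0$. Also $t^2=y'$ if $n=2$, and $t^2=0$ otherwise.

\begin{lemma}\label{lem:secondary}
Let $m$ be finite. Then $\Sq^2_w(H^2(V))$ is spanned by $y^2+aty$ and $(y')^2+aty'$. For a lift $f\colon V\to F$, the class $f^*\oo$ lies in this subspace if and only if $m\geq8$.
\end{lemma}

\begin{proof}
The group $H^2(V)$ is spanned by $y$, $y'$ and $at$. The first two map to the stated classes, and $\Sq^2_w(at)=0$.

The double cover of $L$ is $\wh L=B\Z/(m/2)$. The generator $s\in H^1(\wh L)$ has $\tr(s)=a$, so $x:=s\cdot p^*t$ has $\tr(x)=b$. By \eqref{eq:norm} and multiplicativity, $\Nm(x)=\Nm(s)(t^2+at)$. The map $p^*\colon H^2(L)\to H^2(\wh L)$ is an isomorphism and $p^*\Nm(s)=s^2$. Hence $\Nm(s)=0$ if $m\geq8$, and $\Nm(s)=y$ if $m=4$. The class $y(t^2+at)$ is nonzero and involves neither $y^2$ nor $(y')^2$, so it does not lie in $\Sq^2_w(H^2(V))$. Now apply Lemma~\ref{lem:norm}.
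\end{proof}

For the tertiary obstruction, let $m\in\{8,16\}$ and let $n$ be finite. Give $L$ and $L'$ their standard CW structures, with one cell $e^i$ in each dimension. Represent $a$ and $t$ by based maps to $K_1$, and $b$ by the composite $L\times L'\to K_1\wedge K_1\to K_2$. For $i=1,2$ put
\[A_i:=(L^{(i)}\times L')\cup(L\times\{*\})\subseteq V.\]
The $2$-cell of $L$ gives a map $(D^2,S^1)\times L'\to(A_2,A_1)$. The map to $X$ is constant on $\{*\}\times L'$, so contracting $D^2$ to its base point gives a null-homotopy of $D^2\times L'\to X$. By excision, we obtain a surjection
\[\Omega_3^{\Spin}(L')\to\Omega_5(A_2,A_1),\qquad Y\mapsto[D^2\times Y].\]
Let $\delta(Y)\in\Omega_4(L^{(1)}\times L')$ be the boundary of $D^2\times Y$. The images of the classes $\delta(Y)$ make up the kernel of $\Omega_4(A_1)\to\Omega_4(A_2)$.

We will use that $\Omega_3^{\Spin}(K_1)\cong\Z/8$, generated by $\RP^3$, and that $\Omega_4^{\Spin}(K_1)\cong\Z$, generated by $K3$. These follow from $\wt\Omega_{q+1}^{\Spin}(K_1)\cong\Omega_q^{\Pin^-}$ together with $\Omega_2^{\Pin^-}\cong\Z/8$ and $\Omega_3^{\Pin^-}=0$; see \cite{ABP,KT}.

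\begin{lemma}\label{lem:lambda}
There is a separation $\lambda$ of $A_1$ such that, for all $Y\in\Omega_3^{\Spin}(L')$,
\[\mu(\lambda_*\delta(Y))=\tfrac{m}{16}\langle t^3,[Y]\rangle_2\in\Q/\Z.\]
\end{lemma}

\begin{proof}
All the data are pulled back along $t\colon L'\to K_1$, so we may assume that $L'=K_1$. Let $\omega$ be the essential loop $a|_{L^{(1)}}$ in $K_1$. The restriction of $b$ to $L^{(1)}\times K_1$ is adjoint to a homotopy equivalence $j\colon K_1\to\Omega K_2$. Reparametrise $L^{(1)}=S^1$ separately in the two coordinates of $X$, so that the first coordinate moves only on the first half of the circle, and the second only on the second half. This is a separation of $L^{(1)}\times K_1$, constant on $\{*\}\times K_1$. Its adjoint is homotopic to
\[\lambda_0\colon K_1\to\Omega W,\qquad k\mapsto\omega\cdot j(k).\]
On $L^{(1)}\times\{*\}$ the reparametrisation stays in $K_1\subseteq X$, so it extends over $L\times\{*\}$ within $K_1$. This defines $\lambda$.

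The map $\Omega W\to\Omega X$ has a homotopy section. So there is an exact sequence of groups of free homotopy classes
\[1\to[K_1,\Omega\Phi]\to[K_1,\Omega W]\to[K_1,\Omega X]\to1.\]
The last group has exponent two, and hence $\kappa:=\lambda_0^2$ lies in $[K_1,\Omega\Phi]$. For $\gamma\in[K_1,\Omega\Phi]$ and $Y\in\Omega_3^{\Spin}(K_1)$, let $\rho_\gamma(Y)$ be the value of $\mu$ on the adjoint map $S^1\times Y\to\Phi$, where $S^1$ has the bounding spin structure. This is additive in $Y$, and a pair of pants shows that it is additive in $\gamma$.

The $2$-cell of $L$ is attached with degree $m$, so $\lambda_*\delta(Y)$ is represented by $S^1\times Y$, mapped to $W$ by the adjoint of $\lambda_0^m$. Lifting the contraction of $D^2$ deforms $\lambda_0^m$ into $\Omega\Phi$, and by the exact sequence the result is $\kappa^{m/2}$. Therefore
\begin{equation}\label{eq:rho}
\mu(\lambda_*\delta(Y))=\tfrac m2\,\rho_\kappa(Y).
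\end{equation}

The restriction of $\kappa$ to $\RP^1$ is adjoint to a map $S^1\times\RP^1\to\Phi$. As $\Phi$ is simply connected, this factors up to homotopy through the degree one map to $S^2$. The resulting element of $\pi_2(\Phi)$ is nonzero: in $\wt W\simeq K_2\vee K_2$, the loops $\omega\cdot j(k)\cdot\omega\cdot j(k)$ for $k\in\RP^1$ sweep out the generator of $H_2$ of each summand once. Let $Y_0:=\RP^1\times\eta^2$, with the bounding spin structure on $\RP^1$. Then $S^1\times\RP^1\to S^2$ is spin bordant to the identity, and Lemma~\ref{lem:key} gives $\rho_\kappa(Y_0)=\frac12$.

Since $2Y_0=0$, it follows that $Y_0$ is the element of order two in $\Omega_3^{\Spin}(K_1)\cong\Z/8$. The class $t^3$ is nonzero on the generator $\RP^3$, so $4Y=\langle t^3,[Y]\rangle_2\,Y_0$ for all $Y$. Substituting this in \eqref{eq:rho} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two-factors}]
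If $m=4$, then by Lemma~\ref{lem:secondary} there is no lift $V\to G$. So $[K3]=0$ by Theorem~\ref{thm:B}~\eqref{it:B-2} and Proposition~\ref{prop:K3}.

Let $(m,n)=(8,2)$. The exact sequence of the pair $(L^{(1)}\times K_1,\{*\}\times K_1)$ contains
\[\Omega_4^{\Spin}(K_1)\to\Omega_4(L^{(1)}\times K_1)\to\Omega_3^{\Spin}(K_1)\cong\Z/8,\]
where the second map takes the transverse preimage of a point of $L^{(1)}$. Transport around $L^{(1)}$ acts on $\Z/8$ by an automorphism, that is by an odd integer $h$. As $h^2\equiv1\pmod 8$, the class $\delta(\RP^3)$ maps to
\[(1+h+\dots+h^7)[\RP^3]=4(1+h)[\RP^3]=0.\]
Hence $\delta(\RP^3)$ is a multiple of $[K3]$. It is nonzero by Lemma~\ref{lem:lambda}, so it equals $[K3]$. Since $\delta(\RP^3)$ bounds over $V$, we have $[K3]=0\in\Omega_4(V)$.

By Remark~\ref{rem:pullback}, it remains to show that $[K3]\neq0$ for $(m,n)=(16,2)$ and $(m,n)=(8,4)$. In the second case $t^3=0$. So in both cases Lemma~\ref{lem:lambda} shows that $\mu\circ\lambda_*$ vanishes on the kernel of $\Omega_4(A_1)\to\Omega_4(A_2)$, and hence $[K3]\neq0\in\Omega_4(A_2)$. By Theorem~\ref{thm:general}, there is a separation $\ell$ of $A_2^{(4)}$ such that $\theta(\ell)$ evaluates to zero on $H_5(A_2;\Z^w)$.

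The only cell of $V^{(4)}$ outside $A_2$ is $e^3\times e^1$, and the cellular differentials of $V$ vanish modulo two. So the obstruction cocycle of $\ell|_{V^{(3)}}$ is either zero or $aty$. By Lemma~\ref{lem:tower}, its class is $f^*\oo$ for a lift $f\colon V\to F$ extending $V^{(3)}\to W\to F$. By Lemma~\ref{lem:secondary}, $f^*\oo$ lies in $\Sq^2_w(H^2(V))$, while $aty$ does not. Thus the cocycle vanishes, and $\ell$ extends over $V^{(4)}$.

The groups $H_i(L;\Z^w)$ are $\Z/2$ for $i$ even and zero for $i$ odd. By the K\"unneth theorem, $H_5(V;\Z^w)\cong(\Z/2)^3$, with basis $z_i:=[e^i\times e^{5-i}]$ for $i=0,2,4$. The class
\[\Sq^2_w(yt)=y^2t+ayt^2+at\cdot yt=y^2t\]
is nonzero on $z_4$, and zero on $z_0$ and $z_2$. Therefore $E^5_{5,0}\subseteq\ker d_2$ lies in the span of $z_0$ and $z_2$. These two classes come from $A_2$, so $\theta(\ell)$ vanishes on them. By \eqref{eq:theta-t} and Theorem~\ref{thm:B}~\eqref{it:B-3}, we have $E^5_{0,4}\cong\Z/2$ and $d_5=0$. No later differential can reach this term, so $[K3]\neq0\in\Omega_4(V)$.
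\end{proof}

\begin{remark}\label{rem:transfer}
Let $(\pi,w_1,w_2)$ be a normal $1$-type, and let $\pi'\leq\pi$ have finite odd index, so that $w_1|_{\pi'}\neq0$. Passing to covers defines a homomorphism $\Omega_4(B\pi)\to\Omega_4(B\pi')$ that sends $[K3]$ to an odd multiple of $[K3]$. Together with Remark~\ref{rem:pullback}, this shows that stably exotic pairs exist for $\pi$ if and only if they exist for $\pi'$ with the restricted classes. So Theorem~\ref{thm:C} decides the question for every group with an abelian subgroup of finite odd index.
\end{remark}

\end{document}
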